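\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the robust heavy-traffic approximations for queues
with overdispersed demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A queue fed by Gamma-Poisson demand is a basic model for service systems with
\textit{overdispersion}. Mathijsen, Janssen, van Leeuwaarden and Zwart obtained
robust heavy-traffic approximations for its mean, variance and empty-queue
probability by a non-standard saddle point method. We prove their theorem,
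under slightly weaker assumptions, by applying L\'evy's continuity theorem once,
to an exponentially tilted version of the measure in Spitzer's identity. The
three performance measures are treated together, and the only estimate
required is a second-order Taylor expansion.
\end{abstract}

\section{Introduction}

Arrival counts in service systems often have a variance well above their mean.
A common way to model this is to let demand be Poisson with a Gamma distributed
rate \cite{JK}. If the mean and standard deviation of the demand per period are
$\mu_n$ and $\sigma_n$, the natural capacity level is
$s_n=\mu_n+\beta\sigma_n$ with $\beta>0$, and one wants to know how the
stationary queue length $Q_n$ behaves as the system grows.

Mathijsen, Janssen, van Leeuwaarden and Zwart \cite{MJLZ} answered this
question. Their main result, \cite[Thm.~2]{MJLZ}, gives the leading order
behavior of $\E Q_n$, $\Var Q_n$ and $\P(Q_n=0)$ as real integrals, in which
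$\beta$ and $\sigma_n$ are replaced by corrected parameters $\beta_n$ and
$\tilde\sigma_n$. Their proof, also presented in \cite{thesis}, adapts the
saddle point method of \cite{JLM} to a Pollaczek contour integral whose saddle
point and singularities coalesce in the limit. A second route to the theorem
is implicit in \cite{MJLZ}. It passes through a limit theorem in the style of
Sigman and Whitt \cite{SW}, proved by bounding Spitzer's series term by term.
More recently, Boon, Janssen and van Leeuwaarden \cite{BJL} obtained related
approximations, with error terms, for nearly deterministic queues, again by
saddle point analysis.

Our proof rests on the following observation. By Spitzer's identity, all three
performance measures are determined by integrals over $(0,\infty)$ with respect
to one measure. After multiplication by $\ee^{\beta x}$, this measure is finite
and has an explicit Fourier transform, while the integrands become
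\emph{bounded}. Pointwise convergence of the transform then settles everything,
and Fourier inversion produces the integrals of \cite{MJLZ}.

The ingredients are classical. The measure is the harmonic renewal measure
\cite{GOT}, and its transform is the logarithm that appears in Pollaczek's
formula; see \cite{Badila} for this connection. The use of that logarithm in
heavy traffic goes back to Kingman \cite{Kingman61}. The limiting integrals
occur in Abate, Choudhury and Whitt \cite{ACW}. The partial integration that
puts them in real form, and the comparison of $\beta_n,\tilde\sigma_n$ with
$\beta,\sigma_n$, follow \cite[Cor.~3, Props.~1--2]{MJLZ} and are redone here.
What we add is the use of the continuity theorem on the tilted measure. Apart
from basic Fourier theory, Spitzer's identity is the only result that we quote
without proof.

\medskip
\noindent
\textbf{Structure of the paper}. Section~\ref{sec:model} sets up the model and
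states the classical tools. Section~\ref{sec:limits} contains the key limit,
from which Section~\ref{sec:robust} deduces the theorem.
Section~\ref{sec:insights} compares the proof with the earlier ones. The
appendix treats a boundary case that lies outside the theorem.

\section{Model description and preliminaries}\label{sec:model}

In the $n$th system, the queue length evolves as
$Q_{k+1,n}=\max\{Q_{k,n}+A_{k,n}-s_n,0\}$. Here $s_n\in\mathbb{N}$ is the
capacity per period, and the demands $A_{k,n}$ are independent copies of a
Gamma-Poisson variable $A_n$ with parameters $a_n,b_n>0$, that is,
\begin{equation}\label{pgf}
\E z^{A_n}=\bigl(1-b_n(z-1)\bigr)^{-a_n},\qquad |z|<1+1/b_n.
\end{equation}
Its mean and variance are $\mu_n=a_nb_n$ and $\sigma_n^2=a_nb_n(b_n+1)$. The
load $\rho_n=\mu_n/s_n$ is taken to be less than one, and we write
\begin{equation}\label{gamma}
\hat A_n=\frac{A_n-\mu_n}{\sigma_n},\qquad
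\gamma_n=\frac{s_n-\mu_n}{\sigma_n}
=\frac{1-\rho_n}{\rho_n}\sqrt{\frac{a_nb_n}{b_n+1}}.
\end{equation}
With $Q_n$ the stationary queue length, $\hat Q_n=Q_n/\sigma_n$ is distributed
as the all-time maximum of a random walk that starts at $0$ and has steps
distributed as $\hat A_n-\gamma_n$.

\begin{assumption}\label{as}
As $n\to\infty$,
\begin{enumerate}
\item[{\rm (a)}] {\rm (Growth)} $a_n\to\infty$ and $\mu_n\to\infty$;
\item[{\rm (b)}] {\rm (Heavy traffic)} $\gamma_n\to\beta$ for some
$\beta\in(0,\infty)$.
\end{enumerate}
\end{assumption}

In \cite[Assumption~2]{MJLZ} it is required that $a_n,b_n\to\infty$, with either
$s_n=\mu_n+\beta\sigma_n$ or $(1-\rho_n)\sqrt{a_n}\to\beta$. By \eqref{gamma},
both versions imply Assumption~\ref{as}. The demand distribution enters our
proof only through the next lemma.

\begin{lemma}\label{lem:mgf}
Under Assumption~\ref{as}{\rm (a)}, for each $w\in\mathbb{C}$ the expectation
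$\E\,\ee^{w\hat A_n}$ exists for large $n$ and tends to $\ee^{w^2/2}$.
\end{lemma}

\begin{proof}
Since $\sigma_n\to\infty$ and $b_n/\sigma_n\le a_n^{-1/2}$, we have
$u_n:=b_n(\ee^{w/\sigma_n}-1)=O(a_n^{-1/2})$. The same bound holds with
${\rm Re}\,w$ in place of $w$, so \eqref{pgf} applies to $z=\ee^{w/\sigma_n}$
for large $n$. It gives $\E\,\ee^{wA_n/\sigma_n}=\exp\{-a_n\ln(1-u_n)\}$, where
\[
-a_n\ln(1-u_n)=a_nu_n+\tfrac12a_nu_n^2+O(a_n^{-1/2})
=\frac{\mu_n}{\sigma_n}\,w+\frac{a_nb_n+a_nb_n^2}{2\sigma_n^2}\,w^2
+O(\sigma_n^{-1}+a_n^{-1/2}).
\]
The linear term is removed by the centering, and the coefficient of $w^2$
equals $\tfrac12$.
\end{proof}

\subsection{Expressions for the stationary distribution}

Let $S_0=0,S_1,S_2,\ldots$ be a random walk whose steps have a finite negative
mean. Set $M=\max_{k\ge0}S_k$ and
\begin{equation}\label{nu}
\nu(\dd x)=\sum_{k=1}^\infty\frac1k\,\P(S_k\in\dd x),\qquad
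c_j=\int_{(0,\infty)}x^j\,\nu(\dd x),\quad j=0,1,2,\ldots.
\end{equation}
Spitzer's identity \cite{Spitzer}, \cite[Ch.~VIII]{Asmussen} reads
\begin{equation}\label{spitzer}
\E\,\ee^{-\theta M}
=\exp\Bigl\{-\int_{(0,\infty)}(1-\ee^{-\theta x})\,\nu(\dd x)\Bigr\},
\qquad\theta\ge0.
\end{equation}
When the $c_j$ are finite, letting $\theta\to\infty$ and differentiating at
$\theta=0$ yields
\begin{equation}\label{three}
\P(M=0)=\ee^{-c_0},\qquad \E M=c_1,\qquad \Var M=c_2.
\end{equation}

We use L\'evy's continuity theorem and Fourier inversion \cite[Ch.~XV]{Feller}
in the following form, which reduces to the one for probability measures on
dividing by the total mass. Let $m_n$ be finite positive measures on $\R$, and
suppose that $\int\ee^{iyx}m_n(\dd x)\to L(y)$ for every $y\in\R$, where $L$ is
continuous and integrable with $L(0)>0$. Then $m_n$ converges weakly to a finite
measure with density $\frac1{2\pi}\int\ee^{-ixy}L(y)\,\dd y$. As this limit has
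no atoms,
\begin{equation}\label{levy}
\int f\,\dd m_n\to\frac1{2\pi}\int_\R f(x)\int_\R\ee^{-ixy}L(y)\,\dd y\,\dd x
\end{equation}
for every bounded function $f$ that is continuous on $\R\setminus\{0\}$.

\section{Heavy-traffic limits}\label{sec:limits}

The approximations are expressed in terms of the three integrals
\begin{align*}
I_0(\beta)&=-\frac1\pi\int_0^\infty\frac{\beta/\sqrt2}{\frac12\beta^2+t^2}\,
\ln\bigl(1-\ee^{-\frac12\beta^2-t^2}\bigr)\,\dd t,\\
I_1(\beta)&=\frac{\sqrt2}{\pi}\int_0^\infty\frac{t^2}{\frac12\beta^2+t^2}\,
\frac{\ee^{-\frac12\beta^2-t^2}}{1-\ee^{-\frac12\beta^2-t^2}}\,\dd t,\\
I_2(\beta)&=\frac{\sqrt2\,\beta}{\pi}\int_0^\infty
\frac{t^2}{(\frac12\beta^2+t^2)^2}\,
\frac{\ee^{-\frac12\beta^2-t^2}}{1-\ee^{-\frac12\beta^2-t^2}}\,\dd t.
\end{align*}
These are positive and continuous in $\beta>0$, the integrands being
$O(\ee^{-t^2})$ locally uniformly in $\beta$.

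\begin{proposition}\label{prop:limit}
Under Assumption~\ref{as}, as $n\to\infty$,
\[
\P(Q_n=0)\to\ee^{-I_0(\beta)},\qquad \E\hat Q_n\to I_1(\beta),\qquad
\Var\hat Q_n\to I_2(\beta).
\]
\end{proposition}

\begin{proof}
Let $\nu_n$ and $c_{j,n}$ be given by \eqref{nu} for the walk with steps
$\hat A_n-\gamma_n$. By \eqref{three}, it suffices to show that
$c_{j,n}\to I_j(\beta)$ for $j=0,1,2$. Lemma~\ref{lem:mgf} with $w=\beta+iy$
gives
\begin{equation}\label{psi}
\psi_n(y):=\E\,\ee^{(\beta+iy)(\hat A_n-\gamma_n)}\to
\ee^{w^2/2-\beta w}=\ee^{-(\beta^2+y^2)/2},\qquad y\in\R.
\end{equation}
In particular, $|\psi_n(y)|\le\psi_n(0)<1$ for all $y$ once $n$ is large. The
measure $m_n(\dd x)=\ee^{\beta x}\nu_n(\dd x)$ is then finite, and
\[
\int\ee^{iyx}m_n(\dd x)=\sum_{k=1}^\infty\frac{\psi_n(y)^k}{k}
=-\ln\bigl(1-\psi_n(y)\bigr)\;\to\;
L(y):=-\ln\bigl(1-\ee^{-(\beta^2+y^2)/2}\bigr).
\]
The function $L$ is positive, continuous and integrable. Apply \eqref{levy} to
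the bounded function $f(x)=x^j\ee^{-\beta x}\mathbf 1_{\{x>0\}}$. By Fubini's
theorem,
\begin{equation}\label{limit}
c_{j,n}=\int f\,\dd m_n\to
\frac1{2\pi}\int_\R L(y)\int_0^\infty x^j\ee^{-(\beta+iy)x}\,\dd x\,\dd y
=\frac1\pi\int_0^\infty L(y)\,{\rm Re}\,\frac{j!}{(\beta+iy)^{j+1}}\,\dd y,
\end{equation}
where the last step uses that $L$ is even.

It remains to recognize the limit. For $j=0,1,2$ the real part in
\eqref{limit} equals, respectively,
\[
\frac{\beta}{\beta^2+y^2},\qquad
\frac{\dd}{\dd y}\,\frac{y}{\beta^2+y^2},\qquad
\frac{\dd}{\dd y}\,\frac{2\beta y}{(\beta^2+y^2)^2}.
\]
In the last two cases integrate by parts, noting that the boundary terms vanish
and that $-L'(y)=y/(\ee^{(\beta^2+y^2)/2}-1)$. The substitution $y=t\sqrt2$ now
gives $I_0(\beta)$, $I_1(\beta)$ and $I_2(\beta)$.
\end{proof}

\section{Robust heavy-traffic approximations}\label{sec:robust}

We can now prove \cite[Thm.~2]{MJLZ}. We write $x_n\sim y_n$ for $x_n/y_n\to1$.

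\begin{theorem}\label{thm:main}
Let Assumption~\ref{as} hold, and define $\beta_n>0$ and $\tilde\sigma_n$ by
\[
\beta_n^2=s_n\Bigl(\frac{1-\rho_n}{b_n+1}\Bigr)^2\Bigl(1+\frac{b_n}{\rho_n}\Bigr),
\qquad
\tilde\sigma_n=\beta_n\,\frac{b_n+\rho_n}{1-\rho_n}.
\]
Then, as $n\to\infty$,
\begin{align}
\E Q_n&\sim\tilde\sigma_n\,I_1(\beta_n),\label{mean}\\
\P(Q_n=0)&\sim\exp\Bigl\{-\frac{b_n+\rho_n}{b_n+1}\,I_0(\beta_n)\Bigr\},
\label{zero}\\
\Var Q_n&\sim\frac{\tilde\sigma_n^2}{2}
\Bigl(\frac{b_n+1}{b_n+\rho_n}+1\Bigr)I_2(\beta_n).\label{var}
\end{align}
\end{theorem}

\begin{proof}
Put $r_n=(b_n+\rho_n)/(b_n+1)$, so that $\rho_n<r_n<1$. From \eqref{gamma} and
$\sigma_n^2=\mu_n(b_n+1)$ we have
$\gamma_n^2=s_n(1-\rho_n)^2/(\rho_n(b_n+1))$ and
$1-\rho_n=\gamma_n\rho_n(b_n+1)/\sigma_n$. Hence
\begin{equation}\label{param}
\beta_n=r_n^{1/2}\,\gamma_n,\qquad
\tilde\sigma_n=\frac{r_n^{3/2}}{\rho_n}\,\sigma_n,\qquad
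0<1-\rho_n\le\gamma_n\frac{\sigma_n}{\mu_n}
=\gamma_n\sqrt{\frac1{a_n}+\frac1{\mu_n}}.
\end{equation}
So $\rho_n\to1$ and $r_n\to1$, and therefore $\beta_n\to\beta$ and
$\tilde\sigma_n\sim\sigma_n$. Since the $I_j$ are continuous and positive, the
right-hand sides of \eqref{mean}--\eqref{var} are asymptotic to
$\sigma_nI_1(\beta)$, $\ee^{-I_0(\beta)}$ and $\sigma_n^2I_2(\beta)$. By
Proposition~\ref{prop:limit}, so are the left-hand sides.
\end{proof}

\begin{remark}
In the arXiv version of \cite{MJLZ}, the integrand for the variance shows
$\frac12\beta_n$ in two places where $\frac12\beta_n^2$ is meant; compare
\cite[Cor.~3]{MJLZ}. With this misprint corrected, \eqref{mean}--\eqref{var}
are exactly the three expressions stated there.
\end{remark}

\section{Main insights}\label{sec:insights}

\subsection{Comparison between the proofs}

The saddle point proof in \cite{MJLZ}, which is written out for the mean, has
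to truncate a contour and change variables on a shrinking neighborhood of the
saddle point. This calls for a quantitative B\"urmann-Lagrange inversion,
Rouch\'e's theorem and estimates of the resulting power series. None of this is
needed above, because \eqref{psi} is used only for fixed $y$. For the same
reason the periodicity of $|\psi_n|$, which comes from the lattice structure of
the demand, does no harm.

The second route, through \cite[Thm.~1]{MJLZ}, needs a central limit theorem
for each partial sum, uniform integrability, and summable bounds for each of
three series. The bounds for the mean and variance are derived there from an
inequality of Nagaev \cite{Nagaev}. The Gaussian limits must then be converted
into integrals, for which \cite{ACW} is invoked. An exponential bound could
replace Nagaev's inequality for Gamma-Poisson demand, but the other steps would
remain. In our proof the single line \eqref{limit} does the work of all of
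them: the continuity theorem supplies the tightness, and inversion supplies the
integrals.

\subsection{Scope of the argument}

The proof of Proposition~\ref{prop:limit} applies to any sequence of random
walks whose steps have finite negative means and satisfy \eqref{psi}. One such
sequence is the constant one with $N(-\beta,1)$ steps, so the limits in
Proposition~\ref{prop:limit} are the corresponding quantities for the maximum
$M_\beta$ of the Gaussian random walk. Taking
$f(x)=(1-\ee^{-\theta x})\ee^{-\beta x}\mathbf 1_{\{x>0\}}$ in \eqref{levy} and
using \eqref{spitzer} shows in addition that $\hat Q_n$ converges in
distribution to $M_\beta$. For $j\ge3$, \eqref{limit} gives convergence of the
higher cumulants. Exponential moments are essential to the method, so it does
not extend to all the mixing distributions considered in \cite[Thm.~1]{MJLZ}.

Theorem~\ref{thm:main}, like \cite[Thm.~2]{MJLZ}, is a statement about leading
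order. The saddle point calculation is what suggests the particular parameters
$\beta_n$ and $\tilde\sigma_n$, whose accuracy in small systems is shown
numerically in \cite{MJLZ}. Our argument does not quantify that gain.

Finally, although \cite[Thm.~2]{MJLZ} concerns a fixed $\beta>0$, the
calculation of the mean given there is phrased for $a_n\to\infty$, $b_n\ge1$
and bounded $(1-\rho_n)^2a_n$. This allows $\gamma_n\to0$.
Appendix~\ref{app} shows that \eqref{mean} holds in this range too.

\begin{thebibliography}{99}

\bibitem{ACW} J.~Abate, G.L.~Choudhury and W.~Whitt. Calculation of the
$GI/G/1$ waiting-time distribution and its cumulants from Pollaczek's formulas.
\emph{Archiv f\"ur Elektronik und \"Ubertragungstechnik}, 47:311--321, 1993.

\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}. Springer,
2nd edition, 2003.

\bibitem{Badila} E.S.~Badila. An extension of Hewitt's inversion formula and its
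application to fluctuation theory. arXiv:1508.00751, 2015.

\bibitem{BJL} M.A.A.~Boon, A.J.E.M.~Janssen and J.S.H.~van Leeuwaarden.
Heavy-traffic single-server queues and the transform method. arXiv:2206.09844,
2022.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications, Vol.~II}. Wiley, 2nd edition, 1971.

\bibitem{GOT} P.~Greenwood, E.~Omey and J.L.~Teugels. Harmonic renewal measures.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 59:391--409, 1982.

\bibitem{JLM} A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.W.J.~Mathijsen.
Novel heavy-traffic regimes for large-scale service systems. \emph{SIAM J. Appl.
Math.}, 75:787--812, 2015.

\bibitem{JK} G.~Jongbloed and G.~Koole. Managing uncertainty in call centres
using Poisson mixtures. \emph{Appl. Stoch. Models Bus. Ind.}, 17:307--318, 2001.

\bibitem{Kingman61} J.F.C.~Kingman. The single server queue in heavy traffic.
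\emph{Proc. Cambridge Philos. Soc.}, 57:902--904, 1961.

\bibitem{Kingman62} J.F.C.~Kingman. Some inequalities for the queue $GI/G/1$.
\emph{Biometrika}, 49:315--324, 1962.

\bibitem{thesis} B.W.J.~Mathijsen. \emph{Asymptotic dimensioning of stochastic
service systems}. PhD thesis, Eindhoven University of Technology, 2017.
arXiv:1706.09440.

\bibitem{MJLZ} B.W.J.~Mathijsen, A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and
B.~Zwart. Robust heavy-traffic approximations for service systems facing
overdispersed demand. \emph{Queueing Systems}, 90:257--289, 2018. Numbering
follows arXiv:1512.05581.

\bibitem{Nagaev} S.V.~Nagaev. Large deviations of sums of independent random
variables. \emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem{SW} K.~Sigman and W.~Whitt. Heavy-traffic limits for nearly
deterministic queues: stationary distributions. \emph{Queueing Systems},
69:145--173, 2011.

\bibitem{Spitzer} F.~Spitzer. A combinatorial lemma and its application to
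probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\end{thebibliography}

\appendix

\section{The mean for a vanishing hedge}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. By \eqref{gamma}, the
following result covers the range described at the end of
Section~\ref{sec:insights}. The proof uses Kingman's moment identity
\cite{Kingman62}.

\begin{proposition}
If Assumption~\ref{as}{\rm (a)} holds and $\gamma_n>0$ is bounded, then
\eqref{mean} holds.
\end{proposition}

\begin{proof}
By passing to subsequences and using Theorem~\ref{thm:main}, we may assume that
$\gamma_n\to0$. From \eqref{param} we still have $\beta_n\sim\gamma_n$ and
$\tilde\sigma_n\sim\sigma_n$. The substitution $t=\beta v/\sqrt2$ and dominated
convergence, based on $\ee^x-1\ge x$, give
\[
\beta I_1(\beta)=\frac1\pi\int_0^\infty\frac{v^2}{1+v^2}\,
\frac{\beta^2\,\dd v}{\ee^{\beta^2(1+v^2)/2}-1}\to
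\frac2\pi\int_0^\infty\frac{v^2\,\dd v}{(1+v^2)^2}=\frac12,
\qquad\beta\downarrow0.
\]
It thus suffices to prove that $2\gamma_n\E\hat Q_n\to1$.

Take $X_n=\hat A_n-\gamma_n$ independent of $\hat Q_n$. For fixed $n$ and small
$\theta>0$ we have $\E\,\ee^{\theta X_n}<1$, so $\ee^{\theta x}\nu_n(\dd x)$ is
a finite measure and $\E\hat Q_n^2<\infty$ by \eqref{three}. Write
$\hat Q_n+X_n=Q_n'-J_n$ as the difference of its positive and negative parts.
Then $Q_n'$ is distributed as $\hat Q_n$, and taking first and second moments
gives
\[
\E J_n=\gamma_n,\qquad 2\gamma_n\E\hat Q_n=1+\gamma_n^2-\E J_n^2.
\]
Since $0\le J_n\le|X_n|$, the Cauchy-Schwarz inequality yields
$\E J_n^2\le(\gamma_n\E|X_n|^3)^{1/2}$. This tends to zero, because
Lemma~\ref{lem:mgf} with $w=\pm1$ shows that $\E|X_n|^3$ stays bounded.
\end{proof}

\end{document}
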